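\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ZC}{\mathsf{ZC}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}

\title{The isomorphism problem for finitely generated submonoids of virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which decides whether two finitely generated submonoids of virtually free groups are isomorphic. This answers a question of Silva and Zakharov, who had treated graded submonoids. We also show that the automorphism group of every such monoid is finitely generated, and that generators for it can be computed.
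\end{abstract}

\section{Introduction}

The isomorphism problem for finitely generated subgroups of virtually free groups is well understood. Inside a free group one compares ranks, which Stallings foldings \cite{Sta} compute. The general case was solved by Krsti\'c \cite{Krs}; see \cite{SW} for its complexity. Submonoids are much wilder, and need not even be finitely presented. Choffrut, Harju and Karhum\"aki \cite{CHK} dealt with submonoids of free monoids. Silva and Zakharov \cite{SZ} extended this to the \emph{graded} submonoids of virtually free groups, those in which every element has only finitely many factorizations into nontrivial factors. They asked whether this hypothesis can be dropped \cite[Section 9]{SZ}. As far as we know, the question has remained open even for free groups.

A graded monoid has a unique minimal generating set, which leaves finitely many candidates for an isomorphism. In general there are two obstacles. The group of units may be any finitely generated virtually free group. And even without units a generator may be a proper factor of itself. For instance, the submonoid of $F(a,s)$ generated by $a$, $s$ and $b=s^{-1}a^{-1}s$ satisfies $s=asb$, and has an automorphism of infinite order sending $s$ to $as$. Our results cover both phenomena, and allow torsion:

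\begin{itemize}
\item {\bf Isomorphisms} (Theorem \ref{iso}): it is decidable whether two finitely generated submonoids of virtually free groups are isomorphic. The ambient groups are part of the input.
\item {\bf Automorphisms} (Theorem \ref{aut}): the automorphism group of such a monoid is finitely generated, and a generating set can be computed.
\end{itemize}

The homomorphism problem, also raised in \cite{SZ}, needs nothing new. As we recall below, its solution follows from the finite Malcev presentations of Cain, Robertson and Ru\v skuc \cite{CRR}.

The proofs have a logical part and a geometric part. Isomorphisms can be enumerated, and so can formal proofs that no isomorphism exists. If both searches run forever, then some model of set theory contains an isomorphism, necessarily of nonstandard length. We show that such an isomorphism can always be made shorter, which is absurd. Obtaining recursive bounds from the completeness theorem is a classical device; see van den Dries and Schmidt \cite{DS}. The geometric part adapts the shortening argument of Rips and Sela \cite{RS}, using results of Guirardel \cite{Gui}, Weidmann and Reinfeldt \cite{WR}, and Dahmani and Guirardel \cite{DG}.

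The shortening argument produces automorphisms of groups, and the difficulty is to make them preserve a submonoid. Our main new tool is Proposition \ref{insertion}. By refining factorizations repeatedly, it attaches to every piece of a limiting real tree a group whose elements can be inserted into generators without leaving the monoid. The resulting algorithms come with no complexity bound.

In Section 2 we collect the results that we quote. Section 3 describes the automorphisms used for shortening. In Section 4 we shorten actions of virtually free groups on trees. Section 5 constructs the insertable groups, and Section 6 uses them to shorten an isomorphism of monoids. The two theorems are deduced in Section 7, and Section 8 lists some remaining questions.

\section{Preliminaries}

\subsection{Virtually free groups and their submonoids}

Virtually free groups are assumed finitely generated and are given by finite presentations. Submonoids are given by finite generating sets. A \emph{proper tree} for a group is a simplicial tree on which it acts without inversions, with finite stabilizers and finite quotient. A virtually free group has a proper tree, and one can be found by searching for a decomposition as a finite graph of finite groups.

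For a list $E=(E_1,\dots,E_r)$ of finite tuples in a group $W$, let $\Aut(W;E)$ be the group of automorphisms sending each $E_a$ to a conjugate tuple. We use the following facts about virtually free groups.

\begin{itemize}
\item[(A1)] Rational subsets form an effective Boolean algebra with decidable membership \cite{Gru}. Intersections of finitely generated subgroups are finitely generated and computable. One can compute generators for the centralizer of a finite set, and representatives of the finitely many conjugacy classes of finite subgroups \cite[III.$\Gamma$]{BH}.
\item[(A2)] Given a submonoid $M$ generated by $S$, one can compute finitely many relations of $M$ such that a map from $S$ to a group extends to $M$ if and only if it satisfies them \cite{CRR}.
\item[(A3)] Given $(W,E)$ and $(W',E')$, one can decide whether some isomorphism $W\to W'$ sends each $E_a$ to a conjugate of $E'_a$. One can compute generators of $\Aut(W;E)$ \cite[Theorem 4]{DG}.
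\end{itemize}

Fix virtually free groups $G,H$ and finitely generated submonoids $M\subseteq G$, $N\subseteq H$. By (A2) one can decide whether a map from the generators of $M$ to a group with decidable word problem extends to $M$. It is then decidable whether a map into $H$ extends to an isomorphism $M\to N$: check with (A1) that its image generates $N$, choose preimages of the generators of $N$, and check that they define an inverse.

We enlarge the generating set $S$ of $M$ by the values of all prefixes of the relations in (A2). Then
$$\Gamma=\langle S\mid ss'=s''\text{ whenever this holds in }M\rangle$$
is the universal group of $M$. It contains $M$, and the inclusion $M\subseteq G$ extends to a homomorphism $\iota:\Gamma\to G$.

Let $U$ and $V$ be the groups of units of $M$ and $N$. In a submonoid of a group every factor of a unit is a unit, so $U$ is generated by $S\cap U$. An \emph{atom} is a nonunit which is not a product of two nonunits. Being a unit or an atom is decidable by (A1). Every atom of $N$ lies in $VtV$ for one of the generators $t$ of $N$.

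\subsection{Nonstandard models}

Let $\ZC$ be Zermelo set theory with choice. It is recursively axiomatized and holds in $V_{\omega+\omega}$, so its arithmetical consequences are true. It proves the correctness of the algorithms above. (A reader who prefers may add these finitely many true statements as axioms.)

Until Section 7 we fix a model of $\ZC$ with nonstandard integers. After passing to an ultrapower, every real number is infinitely close to a rational number of the model. Objects of the model are called \emph{internal}, and ordinary ones \emph{standard}. If $O$ is described by finite data, then $O^*$ denotes the internal object with the same description. Thus $M^*$ consists of the internal products of elements of $S$. We write $a=O(b)$ if $a\le nb$ for some standard $n$, and $a\ll b$ if $na\le b$ for all standard $n$.

The model need not satisfy every true statement. We use only that theorems of $\ZC$ hold in it, and that a halting computation has the same result there. Hence equalities in finitely presented groups remain valid internally, and so do the outputs of the algorithms above on standard inputs. For example, $M^*$ embeds in $\Gamma^*$, its group of units is $U^*$, and atoms of $M$ are atoms of $M^*$. Every finite subgroup of $G^*$ is conjugate to a standard one. If $\cA$ is a group with computable generators and $\cB$ is a subgroup of finite index with decidable membership, then Schreier's method shows that
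\begin{equation}\label{coset}
\cA^*=\cB^*\cA,\text{ and $\cB^*$ is internally generated by a finite subset of $\cB$.}
\end{equation}

\subsection{Real trees}

\begin{lemma}\label{commute}
Let a group act on a simplicial tree with stabilizers of order at most $c$. Let $y$ be hyperbolic with translation length at most $\delta$. Suppose that $y'$ translates a segment of length $(4c+8)\delta$ of the axis of $y$ along this axis by at most $\delta$, possibly by $0$. Then $y'$ commutes with $y^{c!}$.
\end{lemma}

\begin{proof}
The commutators $[y',y^i]$, $0\le i\le c$, fix a vertex in the middle of the segment. Two of them coincide, so $y'$ commutes with $y^k$ for some $1\le k\le c$.
\end{proof}

Let $X$ be an internal proper tree with stabilizers of standard bounded order, $o$ a vertex, and $\lambda$ a nonstandard integer. Give the vertices at distance $O(\lambda)$ from $o$ the standard part of $d/\lambda$ as a pseudometric. The quotient is a real tree $T$, the \emph{limit of $X$ at scale $\lambda$}. For an internal subtree $X'$, let $\lim X'$ be the set of points of $T$ represented by vertices of $X'$. An \emph{arc} is a nondegenerate segment.

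Call a hyperbolic element \emph{slow} if its translation length is $\ll\lambda$. An element $y$ of infinite order which fixes an arc of $T$ is slow, and its fixed set is the limit of its axis. By Lemma \ref{commute}, every element fixing an arc of this line commutes with a power of $y$, and so fixes the whole line. In particular, slow elements whose limit axes share an arc have the same axis.

A \emph{transverse covering} of a real tree is an invariant family of nondegenerate closed subtrees such that distinct members share at most one point and every arc is covered by finitely many members. A member $Y$ is \emph{indecomposable} if, for all arcs $I,J\subseteq Y$, the arc $J$ is covered by finitely many translates of $I$ under the stabilizer of $Y$, consecutive ones sharing an arc. We quote three results.

\begin{itemize}
\item[(R1)] Let the group $\Gamma$ above act on a real tree $T$ with base point $o$. Associate the segment $[go,gso]$ to the edge $(g,s)$ of its triangular Cayley complex. The induced measured foliation has a dual real tree $T'$, with a base point also written $o$, and an equivariant map $\pi:T'\to T$. The map is isometric on the segments $[go,gso]$ of $T'$, and these cover $T'$. For all but countably many $x\in T'$, any two edges whose segments contain $x$ are joined by a sequence of such edges, consecutive ones lying in a common triangle. Finally, $T'$ has a transverse covering by indecomposable subtrees and arcs with no interior branch point. See \cite{LP} and \cite[Proposition 1.25]{Gui} with its proof.
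\item[(R2)] Let a finitely generated group $A$ act minimally and nontrivially on a real tree. Suppose that finite subgroups have bounded order, that tripods have finite stabilizers, and that an arc with infinite stabilizer has the same stabilizer as all its subarcs. Suppose that $A$ does not split over a finite group relative to some finite family of elliptic subgroups. Then the tree has a transverse covering whose members are simplicial, \emph{axial} (lines with dense orbits), or of \emph{Seifert type} (dual, modulo the kernel, to an arational foliation of a $2$-orbifold) \cite[Theorem 5.1]{Gui}.
\item[(R3)] Suppose that a member $Y$ in (R2) is of Seifert type. Given a point $o$ and a finite set $F\subseteq A$, there is $\alpha\in\Aut(A)$, acting as a conjugation on every infinite elliptic subgroup, with $d(o,\alpha(w)o)\le d(o,wo)$ for $w\in F$. The inequality is strict when $[o,wo]$ shares an arc with a translate of $Y$. This is the orbifold case of the shortening argument: see \cite[Section 5]{RS}, and \cite{WR} for groups with torsion.
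\end{itemize}

\section{Twists}

Given a group $W$ and subsets $E_1,\dots,E_r$, a \emph{twist} is a tuple $\beta=(\alpha;g_1,\dots,g_r)$ with $\alpha\in\Aut(W)$, $g_a\in W$ and $\alpha(e)=g_aeg_a^{-1}$ for $e\in E_a$. Put
$$\beta_{ab}(w)=g_a^{-1}\alpha(w)g_b .$$
Twists form a group $\cA(W,E)$ under $(\alpha;g_a)(\alpha';g'_a)=(\alpha\alpha';\alpha(g'_a)g_a)$, and $(\beta\beta')_{ab}=\beta_{ab}\circ\beta'_{ab}$. A twist is \emph{supported} in a normal subgroup $Z$ if all the $g_a$ and all the $\alpha(w)w^{-1}$ lie in $Z$. In that case $\beta_{ab}(w)w^{-1}\in Z$.

In this section $\Gamma$ may be any finitely presented group, with finite generating set $S$. Let $\varphi$ be an internal homomorphism from $\Gamma^*$ to a group with proper tree $X$ as above. Assume that its \emph{length}
$$\lambda=\lambda(\varphi)=\sum_{s\in S}d(o,\varphi(s)o)$$
is nonstandard, and let $T$ be the limit at this scale. Let $T'$ be a real $\Gamma$-tree covered by the translates of the segments $[o,so]$. Let $\pi:T'\to T$ be equivariant, isometric on these segments, and send $o$ to $o$.

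Fix a transverse covering of $T'$. A point is \emph{marked} if it is a translate of $o$ or lies in two members. The incidence graph of members and marked points is a tree, the \emph{skeleton} \cite[Lemma 1.5]{Gui}. It is covered by translates of the paths from $o$ to $so$, so it expresses $\Gamma$ as the fundamental group, based at $o$, of a finite graph of groups.

Fix a member $Y$ with stabilizer $\Gamma_Y$. Let $p_1,\dots,p_r$ represent the $\Gamma_Y$-orbits of marked points in $Y$, and let $E_a$ be the stabilizer of $p_a$ in $\Gamma_Y$. A twist $\beta\in\cA(\Gamma_Y,E)$ defines an automorphism $\hat\beta$ of the path group \cite[I.5.1]{Ser}. It acts as $\alpha$ on $\Gamma_Y$, fixes the other vertex groups, and multiplies the edge from $Y$ to $p_a$ on the left by $g_a$. This gives a homomorphism $\beta\mapsto\hat\beta$ into $\Aut(\Gamma)$.

Suppose that $[o,so]$ passes successively through the translates $h_1Y,\dots,h_kY$ of $Y$, the $i$th \emph{passage} going from $h_ip_{a_i}$ to $h_iw_ip_{b_i}$ with $w_i\in\Gamma_Y$. The normal form of $s$ gives
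\begin{equation}\label{formula}
\hat\beta(s)=z_1\cdots z_k\,s,\qquad z_i=h_i\,\beta_{a_ib_i}(w_i)\,w_i^{-1}h_i^{-1}.
\end{equation}

Now let $\cB$ be a finitely generated group of twists supported in a finitely generated group $Z\trianglelefteq\Gamma_Y$. An internal word $\beta$ in its generators defines an internal automorphism $\hat\beta$ of $\Gamma^*$ and elements $\beta_{ab}(w)\in Z^*w$. Formula \eqref{formula} still holds, since for products it follows by induction from finitely many identities in the path group, which is finitely presented. Choose vertices $\bar p_a\in X$ representing $\pi(p_a)$. We call $\beta$ \emph{collapsing} if
$$d\bigl(\bar p_a,\varphi(\beta_{ab}(w))\bar p_b\bigr)\ll\lambda\quad\text{for all $a,b$ and all standard }w\in\Gamma_Y .$$

\begin{lemma}\label{collapse}
If $\beta$ is collapsing, then $\lambda(\varphi\hat\beta)<\lambda(\varphi)$.
\end{lemma}

\begin{proof}
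By \eqref{formula}, we can join $o$ to $\varphi\hat\beta(s)o$ using translates of the parts of $[o,\varphi(s)o]$ outside the passages, together with $k$ segments of length $\ll\lambda$. Some generator has a passage, because translates of the segments $[o,so]$ cover $Y$. So the length drops by a noninfinitesimal fraction of $\lambda$.
\end{proof}

\begin{lemma}\label{cyclic}
Suppose that $Z=\langle z\rangle$ is normal in $\Gamma_Y$, that $\varphi(z)$ is slow, and that the limit of its axis contains $\pi(Y)$. Then there are finitely many twists supported in $Z$ which have a collapsing internal product.
\end{lemma}

\begin{proof}
Identify the limit axis with $\mathbb R$ so that $\pi(p_1)=0$ and $\varphi(z)$ translates in the positive direction, by $\ell\ll\lambda$ edges. An element $w\in\Gamma_Y$ acts by $x\mapsto\epsilon(w)x+t(w)$, where $wzw^{-1}=z^{\epsilon(w)}$. Note that $t(z)=0$.

Let $\Lambda\le\mathbb R$ be generated by the images of the marked points of $Y$. These points are the projections to $Y$ of the points $go$. The projections of $go$ and $gso$ are equal or are the ends of a translate of a passage. Hence $\Lambda$ is generated by the finitely many lengths of passages, and is free abelian of finite rank.

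For $\chi\in\operatorname{Hom}(\Lambda,\mathbb Z)$ put $\alpha(w)=z^{\chi(t(w))}w$ and $g_a=z^{\chi(\pi p_a)}$. Since $t(ww')=t(w)+\epsilon(w)t(w')$, and $t(e)=(1-\epsilon(e))\pi(p_a)$ for $e\in E_a$, this defines a homomorphism from $\operatorname{Hom}(\Lambda,\mathbb Z)$ to the twists supported in $Z$. Moreover
$$\beta_{ab}(w)=z^{\chi(\pi(wp_b)-\pi(p_a))}\,w .$$
Choose $\chi$ with internal integer values such that $\chi(x)\ell/\lambda$ is infinitely close to $-x$ for each $x$ in a basis of $\Lambda$. The corresponding internal twist is collapsing.
\end{proof}

If $Y$ is an arc fixed pointwise by $\Gamma_Y$, these twists have $\alpha=\mathrm{id}$. They then act as conjugations on all elliptic subgroups of $\Gamma$.

\section{Shortening actions of virtually free groups}

The goal of this section is Proposition \ref{short}, a version of the shortening argument which allows free splittings, provided the quotient of the tree is small. The first two lemmas are ordinary statements with computable constants, so they also hold internally. Throughout, $\delta\ge1$.

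\begin{lemma}\label{central}
Let $X$ be a proper tree for $W$ with at most $\delta$ orbits of edges and stabilizers of order at most $c$. Let $E\subseteq W$ be a finite set whose elements move each of the vertices $p,q$ by at most $\delta$. Then some $y$ centralizing $E$ satisfies $d(p,yq)\le K\delta$, where $K$ is computable from $c$ and $|E|$.
\end{lemma}

\begin{proof}
We may assume that $q$ is closest to $p$ in its orbit under the centralizer. Suppose that $d(p,q)/\delta$ is large. Remove segments of length $\delta$ from both ends of $[p,q]$. What remains, $I$, lies in the axis or the fixed set of each element of $E$.

If some $e\in E$ is hyperbolic, then $e^{c!}$ centralizes $E$ by Lemma \ref{commute}, and $e^{c!}$ or its inverse brings $q$ closer to $p$. Otherwise $E$ fixes $I$. There are at most $2\delta c^{|E|}$ orbits of pairs consisting of an oriented edge and an $|E|$-tuple in its stabilizer. So some element centralizing $E$ sends an edge of $I$ to an edge of $I$ nearer to $p$, preserving the orientation. It too brings $q$ closer to $p$.
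\end{proof}

\begin{lemma}\label{folds}
Let $W$ have a free subgroup of rank at most $n$ and index at most $c$, and let $X$ be a proper tree for $W$. Let $\cV$ be the set of infinite vertex stabilizers of a cocompact $W$-tree $D_0$ with finite edge stabilizers. For $A\in\cV$ let $X_A\subseteq X$ be the minimal subtree of $A$. Suppose that $X/W$ and all the $X_A/A$ have at most $\delta$ edges. Then, for a constant $K$ computable from $n$ and $c$, there are:
\begin{itemize}
\item[(i)] a $W$-tree $D$ with at most $K$ orbits of edges and finite edge stabilizers, whose infinite vertex stabilizers are the members of $\cV$;
\item[(ii)] an equivariant family of subtrees $X_v\subseteq X$ indexed by the vertices of $D$, where $X_v=X_A$ if $v$ has stabilizer $A\in\cV$, and $X_v$ is a vertex otherwise;
\item[(iii)] an equivariant choice of a vertex $q_e\in X_v$ for each oriented edge $e$ of $D$ with origin $v$, such that $d(q_e,q_{\bar e})\le K\delta$.
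\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$. If $W$ is finite or $W\in\cV$, take $D$ to be a point. Otherwise $W$ fixes no vertex of $D_0$. Considering the action of the free subgroup on $D_0$, we see that $\cV$ consists of at most $n$ conjugacy classes.

Blow up the vertex of $D_0$ fixed by each $A\in\cV$ to a copy of $X_A$. After subdivision we obtain a proper tree $X^0$ with an equivariant simplicial map to $X$ which is the inclusion on each $X_A$. Factor this map as $X^0\to\dots\to X^m\hookrightarrow X$, where each step collapses one orbit of edges or is an equivariant fold \cite{Sta,BF}. Each $X^j$ is proper and contains embedded copies of the $X_A$.

Call an edge of the minimal subtree of $X^j$ \emph{free} if it lies in none of these copies. There is a free edge in $X^0$. Let $j$ be the last index for which there is one. We claim that the minimal subtree of $X^j$ has at most $n\delta+2$ orbits of edges. This is clear if $j=m$. If $j<m$, the minimal subtree of $X^{j+1}$ has at most $n\delta$ orbits of edges. A step affects at most two orbits, and every other edge defines the same splitting of $W$ before and after it. The claim follows.

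Cut the minimal subtree of $X^j$ along the orbit of a free edge $f$. This gives a nontrivial one-edge splitting of $W$ in which all members of $\cV$ are elliptic. Each vertex group $B$ has a proper tree $X^B$ with at most $n\delta+2$ orbits of edges, and meets the free subgroup in a proper free factor. Its infinite vertex stabilizers in $D_0$ are the members of $\cV$ that it contains. By induction we obtain a tree $D_B$ and data (ii), (iii) in $X^B$.

Let $F$ be the stabilizer of $f$, and $q\in X^B$ an endpoint of $f$. The finite group $F$ fixes a vertex $v$ of $D_B$ and a vertex $q'$ of $X_v$. By Lemma \ref{central}, after translating $v$ and $q'$ by an element of $B$ centralizing $F$, the distance $d(q,q')$ is at most a computable multiple of $\delta$. Attach this end of $f$ to $v$, and assign $q'$ to it. Doing the same at the other end refines the splitting to a tree $D$. Finally, push the data forward by the map $X^j\to X$, which does not increase distances.
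\end{proof}

\begin{lemma}\label{oneend}
Let $A$ be a standard infinite subgroup of a standard virtually free group $W$, finitely generated, and let $E$ be a standard list of tuples in $A$. Suppose that $A$ does not split over a finite group relative to the groups $\langle E_a\rangle$. Let $X$ be an internal proper tree for $W^*$ in which each $E_a$ moves some vertex by at most $\delta$. Then there are $\alpha\in\Aut(A;E)^*$ and a vertex $o$ with $d(o,\alpha(w)o)=O(\delta)$ for all standard $w\in A$.
\end{lemma}

\begin{proof}
Omitting the tuples which generate finite groups enlarges $\Aut(A;E)$ by finite index. The conclusion is unaffected by multiplying $\alpha$ on the right by a standard automorphism. So by (A3) and \eqref{coset} we may omit those tuples.

Choose $\alpha$ and $o$ minimizing $\lambda=\sum_s d(o,\alpha(s)o)$, the sum being over a fixed generating set of $A$. Suppose that $\delta\ll\lambda$. Let $A$ act through $\alpha$ on the limit at scale $\lambda$, and let $T'$ be the convex hull of the orbit of $o$. By the choice of $o$, the action on $T'$ is nontrivial and minimal. Every element of $\langle E_a\rangle$ is elliptic, so this finitely generated group fixes a point.

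An infinite subgroup of $A$ contains an element of infinite order. Hence the remarks following Lemma \ref{commute} give the hypotheses of (R2), and show that arc stabilizers are virtually cyclic. No member of the resulting covering is axial, since its stabilizer would be an amenable subgroup of $A$ which is not virtually cyclic. No member is of Seifert type, since (R3) would decrease $\lambda$.

So $T'$ is simplicial, and we subdivide it to remove inversions and make $o$ a vertex. An edge stabilizer is infinite by the hypothesis on $A$, so it has an infinite cyclic normal subgroup. Lemmas \ref{cyclic} and \ref{collapse} now give an element of $\Aut(A;E)^*$ which decreases $\lambda$, a contradiction.
\end{proof}

\begin{proposition}\label{short}
Let $W$ be a standard virtually free group with standard finite subsets $E_1,\dots,E_r$. Let $X$ be an internal proper tree for $W^*$ with at most $\delta$ orbits of edges. Let $p_1,\dots,p_r$ be vertices with $d(p_a,ep_a)\le\delta$ for $e\in E_a$. Let $\cB\le\cA(W,E)$ have finite index and decidable membership. Then there is $\beta\in\cB^*$ such that
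$$d(p_a,\beta_{ab}(w)p_b)=O(\delta)\quad\text{for all $a,b$ and all standard }w\in W .$$
\end{proposition}

\begin{proof}
We first find $\alpha\in\Aut(W;E)^*$ and a vertex $p$ such that
\begin{equation}\label{small}
d(p,\alpha(w)p)=O(\delta)\quad\text{for all standard }w\in W .
\end{equation}

By accessibility, $W$ has a standard splitting over finite groups, relative to the $\langle E_a\rangle$, whose vertex groups have no further such splitting. Let $A_1,\dots,A_m$ represent its infinite vertex groups. Apply Lemma \ref{oneend} to each $A_i$, using conjugates of the $E_a$ lying in it together with the incident edge groups. The resulting automorphisms extend to elements of $\Aut(W;E)^*$ which are conjugations on the other vertex groups. After composing the action with them, each $A_i$ has a vertex which its standard elements move by $O(\delta)$. We may take this vertex in the minimal subtree of $A_i^*$, and that subtree has $O(\delta)$ orbits of edges.

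Now apply Lemma \ref{folds} internally. Choose representatives $v$ for the orbits of vertices of $D$, with stabilizers either finite or equal to some $A_i^*$. Let $p_v\in X_v$ be the only vertex in the first case, and the vertex just found in the second. For each orbit of oriented edges choose a representative $e$ whose origin is one of these $v$. If $v$ has stabilizer $A_i^*$, translate $e$ by $A_i^*$ so that its stabilizer is a standard subgroup of $A_i$. By Lemma \ref{central} we can further arrange that $d(p_v,q_e)=O(\delta)$.

Let $t_e\in W^*$ carry the representative of the orbit of $\bar e$ to $\bar e$, with inverse elements chosen for opposite orbits. If that representative has origin $v'$, then $d(p_v,t_ep_{v'})=O(\delta)$ by (iii).

These choices describe a \emph{standard} finite graph of groups. Let $W'$ be its fundamental group based at some $v_0$. Bass--Serre theory gives an internal isomorphism $\theta:W'^*\to W^*$ sending a loop $w_0e_1w_1\cdots$ to $w_0t_{e_1}w_1\cdots$. Thus $\theta(w)$ moves $p=p_{v_0}$ by $O(\delta)$ for every standard $w$.

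Each $\theta^{-1}(E_a)$ is conjugate to a standard tuple $E'_a$, because $\langle E_a\rangle$ is finite or conjugate into some $A_i$. So $(W,E)$ and $(W',E')$ are internally isomorphic. By (A3) there is a standard isomorphism $\psi$ between them, and $\alpha=\theta\psi$ satisfies \eqref{small}.

Complete $\alpha$ to an internal twist $\beta=(\alpha;g_a)$. The set $\alpha(E_a)$ moves both $p$ and $g_ap_a$ by $O(\delta)$. By Lemma \ref{central} we can change $g_a$ so that $d(p,g_ap_a)=O(\delta)$. Then $d(p_a,\beta_{ab}(w)p_b)=d(g_ap_a,\alpha(w)g_bp_b)=O(\delta)$ for standard $w$.

This property survives multiplication of $\beta$ on the right by a standard twist. The group $\cA(W,E)$ is an extension of $\Aut(W;E)$ by the product of the centralizers of the $E_a$, so it has computable generators by (A1) and (A3). By \eqref{coset} we may therefore take $\beta\in\cB^*$.
\end{proof}

\section{Insertable subgroups}

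We return to the monoids $M,N$ and the universal group $\Gamma$. Fix a standard proper tree for $H$ with a vertex $o$, and let $X$ be its internal version. In this section and the next, $\varphi:M^*\to N^*$ is an internal isomorphism whose length $\lambda=\lambda(\varphi)$ is nonstandard. It extends to a homomorphism $\Gamma^*\to H^*$. Let $T$ be the limit at scale $\lambda$, and let $\pi:T'\to T$ be given by (R1). We call the members of the transverse covering in (R1) \emph{components}.

\subsection{Intervals and steps}

For $g,g'\in\Gamma$ write $g\le g'$ if $g^{-1}g'\in M$, and let $I(g,g')=\{h\mid g\le h\le g'\}$. A finitely generated subgroup $P\le\Gamma$ is \emph{insertable} in $I(g,g')$ if $Pg'\subseteq gM$ and $P^*g'\subseteq gM^*$. This property passes to finitely generated subgroups of $P$ and to larger intervals. There are two basic examples:
\begin{itemize}
\item $hUh^{-1}$ is insertable in every interval containing $h$;
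\item if $s=usv$ with $u,v\in M$, then $\langle huh^{-1}\rangle$ is insertable in $I(h,hs)$, because $u^ns$ and $u^{-n}s=sv^n$ lie in $M$ for $n\ge0$.
\end{itemize}

\begin{lemma}\label{intersect}
If $P$ and $Q$ are insertable in the same interval, then $P\cap Q$ is finitely generated, $\varphi$ is injective on $P^*\cup Q^*$, and
$$\varphi(P^*)\cap\varphi(Q^*)=\varphi((P\cap Q)^*).$$
\end{lemma}

\begin{proof}
The injection $z\mapsto g^{-1}zg'$ sends $P\cup Q$ into $M$ and $P^*\cup Q^*$ into $M^*$. Hence $\iota$ is injective on both sets, and $\varphi$ on the second. So the intersections can be calculated in $G$ and $G^*$. By (A1), $P\cap Q$ is finitely generated and $P^*\cap Q^*=(P\cap Q)^*$.
\end{proof}

Let $X_V\subseteq X$ be the convex hull of $V^*o$. If $s\in S$ is a unit, then $\pi[o,so]\subseteq\lim X_V$. If $s$ is an atom, then $\varphi(s)\in V^*tV^*$ for a standard generator $t$ of $N$. So we can choose a \emph{break point} $b_s\in[o,so]$ with
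$$\pi[o,b_s]\subseteq\lim X_V,\qquad\pi[b_s,so]\subseteq\lim\varphi(s)X_V .$$
Let $\Theta\subseteq T'$ be the union of the $U$-translates of $[o,so]$ for units $s\in S$, and of $[o,b_s]$ and $s^{-1}[b_s,so]$ for atoms $s\in S$. It is a $U$-invariant subtree, and $\pi(\Theta)\subseteq\lim X_V$.

We subdivide the components which are arcs at the translates of $o$ and of the break points, and also to remove inversions. The resulting arcs are called \emph{edges}, and replace them as components.

A \emph{step} is a pair $(g,s)\in\Gamma\times S$, with interval $I(g,gs)$ and segment $[go,gso]\subseteq T'$. It \emph{crosses} the points of its segment, and \emph{meets} the components with which its segment shares an arc. A word over $S$ and a starting element of $\Gamma$ determine a path of steps.

A point is \emph{generic} unless it is marked, a translate of a break point, a translate of an exceptional point in (R1), or an endpoint of the intersection of two segments of steps. Only countably many points are excluded. Finitely many steps crossing a generic point share an arc around it.

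\begin{lemma}\label{bounded}
There is no infinite sequence of steps $(g_i,s_i)$ crossing the same generic point, with all $s_i$ nonunits and $g_is_i\le g_{i+1}$.
\end{lemma}

\begin{proof}
For any standard $m$, the first $m$ geodesics $[\varphi(g_i)o,\varphi(g_is_i)o]$ share an edge of $X$. Write $\varphi(s_i)$ as an internal product of generators of $N$. For some prefix $n_i$ of this product, the element $y_i=\varphi(g_i)n_i$ sends $o$ within a fixed standard distance of that edge. There are at most $C$ such elements of $H^*$, with $C$ standard and independent of $m$. If $m>2C$, then $y_i=y_j$ for some $j\ge i+2$. This makes $\varphi(s_{i+1})$ a factor of $1$ in $N^*$, so $s_{i+1}$ is a unit.
\end{proof}

\subsection{Covers}

A \emph{sheet} is either a subtree $yX_V$, labelled by the coset $yV^*\subseteq H^*$, or the axis of a slow element of $H^*$. Since $X_V/V^*$ has standard size, a standard constant bounds the number of cosets whose sheets contain a given edge of $X$. Hence the number of sheets whose limits contain a given arc of $T$ is also bounded by a standard constant.

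A \emph{cover} of a component $Y$ is one of the following.
\begin{itemize}
\item A \emph{unit cover} is a coset $hU$ such that $h\Theta$ shares an arc with $Y$. Its group is $P=hUh^{-1}$ and its sheet is $\varphi(h)X_V$. It \emph{lies in} the intervals containing $h$.
\item A \emph{periodic cover} consists of a step $(h,s)$ and a relation $s=usv$, with $u,v\in M$ not both units, such that $\hat u=huh^{-1}$ fixes an arc of $Y$. Its group is $P=\langle\hat u\rangle$. If $u$ had finite order then so would $v$, and both would be units. So $\varphi(\hat u)$ is slow, and we take its axis as the sheet. The cover \emph{lies in} the intervals containing $I(h,hs)$.
\end{itemize}
The group of a cover is insertable in every interval in which the cover lies.

\begin{lemma}\label{sheets}
The covers of a component $Y$ have finitely many sheets, and the limit of each contains $\pi(Y)$. If $P$ is the group of a cover and $g\in\Gamma_Y$, then some internal positive power of $\varphi(g)$ lies in $\varphi(P^*)$.
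\end{lemma}

\begin{proof}
If $Y$ is an edge, then $h\Theta$ contains $Y$ for a unit cover, and $\hat u$ fixes $Y$ for a periodic cover.

Suppose that $Y$ is indecomposable. Among the arcs of $Y$ contained in segments of steps, choose $J$ such that $\pi(J)$ lies in the limits of as many sheets as possible. By maximality, two translates of $J$ which share an arc have the same set of sheets. By indecomposability, all $\Gamma_Y$-translates of $J$ have the same set, and the limit of each sheet in it contains $\pi(Y)$. By maximality again, the sheet of every cover belongs to this set.

In both cases $\varphi(\Gamma_Y)$ permutes the finitely many sheets whose limits contain $\pi(Y)$. For a unit cover, $\varphi(P^*)$ is the stabilizer of the coset labelling its sheet. For a periodic cover, $\varphi(P^*)$ has internally finite index in the stabilizer of the axis. The last assertion follows.
\end{proof}

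\subsection{Refining factorizations}

For each $s\in S$ which is neither a unit nor an atom, fix a word $\sigma(s)$ over $S$ which represents $s$ and has at least two nonunit letters.

Let a step $(g_0,s_0)$ cross a generic point $x$ of a component $Y$. We define its \emph{descent} at $x$ as follows. If $s_n$ is a unit or an atom, the descent stops. Otherwise $(g_{n+1},s_{n+1})$ is the first step crossing $x$ in the path labelled $\sigma(s_n)$ from $g_n$. The intervals of these steps are nested, and they all cross $x$ in the same direction. Put $a_n=d(g_no,x)$. The pair $(s_{n+1},a_{n+1})$ depends only on $(s_n,a_n)$.

If the descent stops at $(g_n,s_n)$, then $g_nU$ or $g_ns_nU$ is a unit cover of $Y$. For an atom we take the first if $x$ precedes the break point, and the second otherwise.

If $i<j$ and $s_i=s_j=s$, then
\begin{equation}\label{return}
g_j=g_iu,\qquad s=usv,\qquad u,v\in M\text{ not both units}.
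\end{equation}
We write $\hat u=g_iug_i^{-1}=g_jg_i^{-1}$. If also $a_i=a_j$, then $\hat u$ fixes an arc around $x$, and $(g_{n+j-i},s_{n+j-i})=(\hat ug_n,s_n)$ for all $n\ge i$. We then call the descent \emph{periodic}. Taking the least period gives a periodic cover of $Y$ whose group is insertable in the interval of every step of the descent.

\begin{lemma}\label{descent}
Every descent stops or is periodic.
\end{lemma}

\begin{proof}
Fix $x$ and $Y$, and call a step crossing $x$ \emph{wild} if its descent does neither.

\smallskip
\emph{Claim 1. For a wild step, we can choose $i<j$ in \eqref{return} so that $\hat u\in\Gamma_Y$ is hyperbolic on $T'$, has $x$ on its axis, and translates in the direction in which the steps cross $x$.}

Cut the segments $[o,so]$ into finitely many pieces, each contained in a component, such that the map $(s_n,a_n)\mapsto(s_{n+1},a_{n+1})$ is a translation on each piece. The pairs $(s_n,a_n)$ are all distinct. Suppose that the coordinates of the visits to each piece increase. For each piece $J$ visited infinitely often, let $a(J)$ be their limit. If visits to $J$ are followed infinitely often by visits to $J'$, then the translation on $J$ takes $a(J)$ to $a(J')$. So if $J_n$ is the piece visited at time $n$, the number $a(J_n)-a_n$ is eventually constant. But it is positive and tends to $0$.

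Hence there are visits $i<j$ to the same piece with $a_j<a_i$. The element $\hat u$ carries the segment of the $i$th step to that of the $j$th. It therefore carries the point of the $i$th segment with coordinate $a_j$ forward to $x$, preserving the direction. So it is hyperbolic as claimed. It maps an arc of $Y$ into $Y$, so $\hat u\in\Gamma_Y$.

\smallskip
Keep this notation, and let $(f,w)$ be either $(g_i,u)$ or $(g_is,v)$. Fixing a word for $w$ gives a bi-infinite path through the elements $fw^n=\hat u^{\pm n}f$. Some step of this path crosses $x$, since $x$ is on the axis of $\hat u$.

\smallskip
\emph{Claim 2. If a cover of $Y$ lies in the interval of a step of this path, then $w$ is a unit.}

Let $P$ be the group of the cover, and suppose that the step lies in $I(fw^{-n},fw^n)$. The group $\langle\hat u\rangle$ is insertable in $I(g_iu^n,g_iu^ns)$. This interval begins at $fw^n$ if $w=u$, and ends at $fw^{-n}$ if $w=v$. So $P$ and $\langle\hat u\rangle$ are insertable in a common interval. By Lemmas \ref{sheets} and \ref{intersect}, $\hat u^k\in P$ for some standard $k>0$.

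The group of a periodic cover is elliptic, so we have a unit cover $hU$, with $fw^{-n}\le h\le fw^n$. For $m>0$ we have $\hat u^{\pm km}h\in hU$, and therefore
$$fw^{km-n}\le\hat u^{\pm km}h\le h\le fw^n .$$
When $km>2n$ this shows that $w$ is a unit.

\smallskip
\emph{Claim 3. A cover of $Y$ lies in the interval of every step crossing $x$.}

Suppose that this fails for some step. Then that step is wild, and we apply Claim 1. The point $g_iso$ lies beyond $x$, whereas $g_isv^no=\hat u^{-n}g_iso$ lies before $x$ for large $n$. So the path labelled $v^n$ from $g_is$ has a step crossing $x$.

If $v$ were a unit, then $g_isU$ would be a cover lying in the original interval. So $v$ is not a unit, and by Claim 2 no cover lies in the interval of the new step. The new step comes after the nonunit step $(g_i,s)$, which crosses $x$. Repeating the argument with the new step, indefinitely, contradicts Lemma \ref{bounded}.

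\smallskip
Finally, if a wild step exists, Claims 2 and 3 show that both $u$ and $v$ are units. This contradicts \eqref{return}.
\end{proof}

For each $s\in S$ and each component $Y$ met by $(1,s)$, choose a generic point of $Y\cap[o,so]$. Its descent gives a cover of $Y$ by Lemma \ref{descent}. Translating, we obtain a \emph{chosen cover} for every step and every component that it meets. Let $\cP_Y$ consist of the groups of all chosen covers of $Y$ and of all unit covers of $Y$, and define
$$Z_Y=\bigcap_{P\in\cP_Y}P .$$
Then $Z_{gY}=gZ_Yg^{-1}$ for $g\in\Gamma$.

\begin{lemma}\label{ZY}
The group $Z_Y$ is finitely generated, $\varphi$ is injective on $Z_Y^*$, and $\varphi(Z_Y^*)$ is the intersection of the groups $\varphi(P^*)$, $P\in\cP_Y$. Only finitely many distinct groups occur in this last intersection.
\end{lemma}

\begin{proof}
The unit covers give finitely many groups $\varphi(P^*)$ by Lemma \ref{sheets}. For the chosen periodic covers, the generators of these groups have the same axis and finitely many translation lengths. So they too are finite in number.

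Each $P\in\cP_Y$ is insertable in the interval of a step meeting $Y$. For unit covers this follows from the definition of $\Theta$. Conversely, every step meeting $Y$ has such a group. By (R1), and by indecomposability if $Y$ is not an edge, any two steps meeting $Y$ are joined by a sequence of steps meeting $Y$ in which consecutive ones lie in a common triangle. The intervals of the three sides of a triangle lie in a common interval.

Hence every finite subset of $\cP_Y$ is contained in a sequence $P_1,\dots,P_n$ from $\cP_Y$ whose consecutive terms are insertable in a common interval. Applying Lemma \ref{intersect} successively to $P_1\cap\dots\cap P_i$ and $P_{i+1}$, we find that $Z=\bigcap_iP_i$ is finitely generated and $\varphi(Z^*)=\bigcap_i\varphi(P_i^*)$.

Choose the sequence so that all the groups $\varphi(P^*)$ occur. Extending it replaces $Z$ by a subgroup $Z'$ with $\varphi(Z'^*)=\varphi(Z^*)$. Then $Z'^*=Z^*$ by injectivity, and $Z'=Z$ because membership is decidable in $G$. So $Z=Z_Y$.
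\end{proof}

\begin{proposition}\label{insertion}
Let $s\in S$, and let $Y_1,\dots,Y_k$ be distinct components met by $[o,so]$ in this order. If $z_i\in Z_{Y_i}$, then $z_1\cdots z_ks\in M$.
\end{proposition}

\begin{proof}
Let $x_i\in Y_i$ be the chosen generic points. Put $\sigma(t)=t$ for units and atoms $t$, and extend $\sigma$ to words. Let $(h_1,t_1),\dots,(h_m,t_m)$ be the path labelled $\sigma^n(s)$ from $1$. The descent at each $x_i$ selects one of its steps. Since we always select the first crossing, the selected steps occur in the weak order of the indices $i$.

Take $n$ so large that all descents which stop have stopped, and any two descents which separate have separated. Let $\zeta_l$ be the ordered product of those $z_i$ whose selected step is $(h_l,t_l)$. We claim that $h_l^{-1}\zeta_lh_lt_l\in M$.

If $t_l$ is a unit, all these $z_i$ lie in $h_lUh_l^{-1}$. If $t_l$ is an atom, those for which $x_i$ precedes the break point lie in $h_lUh_l^{-1}$, and the remaining ones lie in $h_lt_lU(h_lt_l)^{-1}$. In both cases the claim follows. Otherwise the points concerned, if there are any, have the same periodic descent. Their coordinates $a_n$ differ by constants, so they have the same least period and the same group $\langle\hat u\rangle$. This group contains all the $z_i$ concerned and is insertable in $I(h_l,h_lt_l)$, which proves the claim.

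Since $h_1=1$ and $h_{l+1}=h_lt_l$, the product of the elements $h_l^{-1}\zeta_lh_lt_l$ is $\zeta_1\cdots\zeta_ms=z_1\cdots z_ks$.
\end{proof}

\section{Shortening an isomorphism}

\begin{theorem}\label{shorten}
Let $\varphi:M^*\to N^*$ be an internal isomorphism of nonstandard length. Then there are finitely many standard automorphisms of $M$, and an internal product $\gamma$ of them and their inverses, such that $\lambda(\varphi\gamma)<\lambda(\varphi)$.
\end{theorem}

\begin{proof}
Consider a transverse covering of $T'$ whose members are unions of components. Let $\mathbf Y$ be a member, and let $Z\trianglelefteq\Gamma_{\mathbf Y}$ be finitely generated and contained in $Z_Y$ for every component $Y\subseteq\mathbf Y$. If $\beta$ is a standard twist supported in $Z$, then $\hat\beta(M)\subseteq M$ by \eqref{formula} and Proposition \ref{insertion}. The same holds for $\beta^{-1}$, so $\hat\beta$ restricts to an automorphism of $M$. By Lemma \ref{collapse}, it suffices to find such $\mathbf Y$ and $Z$, and finitely many twists supported in $Z$ with a collapsing internal product.

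\smallskip
\emph{Case 1: some component $Y$ has a periodic chosen cover.}

Let $\langle\hat u\rangle$ be its group. Then $\hat u\in\Gamma_Y$, so by Lemma \ref{sheets} each $\varphi(P^*)$ with $P\in\cP_Y$ contains an internal positive power of $\varphi(\hat u)$. By Lemma \ref{ZY}, $Z_Y$ is a nontrivial subgroup of $\langle\hat u\rangle$. It is normal in $\Gamma_Y$, and its generator has slow image whose limit axis contains $\pi(Y)$. Lemma \ref{cyclic} applies with $\mathbf Y=Y$ and $Z=Z_Y$.

\smallskip
\emph{Case 2: all chosen covers are unit covers.}

For a component $Y$, let $\tau(Y)$ be the set of cosets $\varphi(h)V^*$, where $hU$ is a unit cover of $Y$. These sets have bounded size. By Lemma \ref{ZY}, $\varphi(Z_Y^*)$ is the pointwise stabilizer of $\tau(Y)$ in $H^*$. Call $(Z_Y,\tau(Y))$ the \emph{label} of $Y$. The maximal subtrees which are unions of components with equal labels form a transverse covering. Choose $Y$ with $|\tau(Y)|$ as large as possible, and let $\mathbf Y$ be the member containing it. The group $\Gamma_{\mathbf Y}$ normalizes $Z_Y$, and its image permutes $\tau(Y)$.

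We show that $Z_Y\le\Gamma_{\mathbf Y}$. Let $z\in Z_Y$. Then $zY$ has the same label as $Y$. For each unit cover $hU$ of $Y$, the subtree $h\Theta$ is invariant under $z$, so it contains the bridge between $Y$ and $zY$. If a component $Y'$ shares an arc with this bridge, it follows that $Z_{Y'}\le Z_Y$ and $\tau(Y')\supseteq\tau(Y)$. By maximality $\tau(Y')=\tau(Y)$. Hence $\varphi(Z_{Y'}^*)=\varphi(Z_Y^*)$, and $Z_{Y'}=Z_Y$ as in Lemma \ref{ZY}. Thus $zY\subseteq\mathbf Y$, as required.

Let $X'$ be the intersection of the sheets labelled by $\tau(Y)$. By Lemma \ref{sheets} these sheets share a segment, and $\pi(\mathbf Y)\subseteq\lim X'$. The subtree $X'$ is invariant under $\varphi(\Gamma_{\mathbf Y})$. It has a standard finite number of orbits of edges under $\varphi(Z_Y^*)$. Indeed, there is a standard finite number of $H^*$-orbits of tuples consisting of an edge and $|\tau(Y)|$ cosets whose sheets contain it.

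Since $\lim X'$ contains an arc, $Z_Y$ is infinite. It is virtually free, being a finitely generated subgroup of a conjugate of $U$. Let $Z$ be a characteristic free subgroup of finite index in $Z_Y$.

If $Z=\langle z\rangle$ has rank one, then $\varphi(z)$ has standard translation length and $X'$ lies within a standard distance of its axis. So Lemma \ref{cyclic} applies.

Suppose now that $Z$ has rank at least two, and put $W=\varphi(\Gamma_{\mathbf Y})$. All $g$ in some finite index subgroup of $\Gamma_{\mathbf Y}$ satisfy $\varphi(g)=\varphi(y)$ for some $y\in Z^*$. By injectivity, $yzy^{-1}=gzg^{-1}$ is standard for every $z\in Z$. In a free group, the length of $y$ is bounded by the greater of the lengths of the conjugates by $y$ of two distinct basis elements. So $y$ is standard.

Therefore $\varphi(Z)$, which we identify with $Z$, has finite index in $W$. We may thus regard $W$ as a standard virtually free group, with a finite presentation. Its inclusion in $H^*$ extends to an internal homomorphism $W^*\to H^*$ which is injective on $Z^*$. In this way $X'$ is a proper tree for $W^*$ with a standard number of orbits of edges.

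Let $p_a$ and $E_a\le\Gamma_{\mathbf Y}$ be as in Section 3, and choose the representatives $\bar p_a$ in $X'$. The conditions $\alpha(e)=geg^{-1}$, for $e\in\varphi(E_a)$, are equations over $W$ in $g$ and the images under $\alpha$ of generators of $W$. As $W$ is linear, Hilbert's basis theorem shows that they follow from finitely many of them, indexed by a subset $E'_a\subseteq\varphi(E_a)$. These subsets move $\bar p_a$ by $\ll\lambda$.

The twists supported in $Z$ form a subgroup $\cB\le\cA(W,E')$ of finite index with decidable membership. Each $(\alpha;g_a)\in\cB$ lifts to a twist of $(\Gamma_{\mathbf Y},E)$ supported in $Z$. To see this, embed $\Gamma_{\mathbf Y}$ in $W\times(\Gamma_{\mathbf Y}/Z)$, restrict $\alpha\times\mathrm{id}$, and keep the elements $g_a\in Z$. Lifting is a homomorphism and is compatible with $\varphi$.

Apply Proposition \ref{short} to $X'$, with some $\delta\ll\lambda$. It gives an element of $\cB^*$, which by \eqref{coset} is an internal product of finitely many standard twists. The corresponding product of their lifts is collapsing.
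\end{proof}

\section{The isomorphism problem}

The length $\lambda(\varphi)=\sum_{s\in S}d(o,\varphi(s)o)$ also makes sense for ordinary isomorphisms $M\to N$. There are finitely many of any given length, and by Section 2.1 they can be listed.

\begin{theorem}\label{iso}
There is an algorithm which, given virtually free groups $G,H$ and finitely generated submonoids $M\subseteq G$ and $N\subseteq H$, decides whether $M$ and $N$ are isomorphic.
\end{theorem}

\begin{proof}
Search in parallel for an isomorphism $M\to N$ and for a proof in $\ZC$ that there is none. Either outcome gives the correct answer, because arithmetical theorems of $\ZC$ are true. We must show that one of the searches halts.

Suppose that the second does not. By the completeness theorem, there is a model of $\ZC$ in which $M^*$ and $N^*$ are isomorphic. After taking an ultrapower it is a model as in Section 2.2. Choose an internal isomorphism $\varphi$ of least length. By Theorem \ref{shorten} its length is standard, so it sends $S$ to standard elements of $H$. Whether a map $S\to H$ extends to an isomorphism onto $N$ is decidable, so the answer in the model is the true one. Hence $M\cong N$ and the first search halts.
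\end{proof}

\begin{theorem}\label{aut}
If $M$ is a finitely generated submonoid of a virtually free group, then $\Aut(M)$ is finitely generated, and a generating set can be computed.
\end{theorem}

\begin{proof}
Take $H=G$ and $N=M$. Let $\Phi_n$ be the statement that the automorphisms of length at most $n$ generate $\Aut(M)$. It suffices to show that $\ZC$ proves $\Phi_n$ for some $n$, since we can then search for such a proof and list those automorphisms.

Suppose not. Since $\Phi_n$ implies $\Phi_{n+1}$, compactness gives a model in which $\Phi_\nu$ fails for a nonstandard $\nu$. Let $\mathcal G$ be the internal subgroup generated by the automorphisms of length at most $\nu$, and let $\varphi\notin\mathcal G$ have least length. This length exceeds $\nu$. Theorem \ref{shorten} gives $\gamma$ with $\lambda(\varphi\gamma)<\lambda(\varphi)$, and $\gamma\in\mathcal G$ because $\mathcal G$ contains all standard automorphisms. So $\varphi\gamma\notin\mathcal G$, contradicting the choice of $\varphi$.
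\end{proof}

\section{Open problems}

Our methods do not address the remaining question of \cite{SZ}, which asks for an algorithm recognizing the finitely generated submonoids of a free group that embed in a free monoid. The theorems above also suggest the following.

\begin{question}
Is the length of a shortest isomorphism between two isomorphic submonoids bounded by a primitive recursive function of the size of the input?
\end{question}

\begin{question}
Is $\Aut(M)$ finitely presented for every finitely generated submonoid $M$ of a virtually free group?
\end{question}

\begin{question}
Does Theorem \ref{iso} extend to submonoids which are rational subsets but are not finitely generated?
\end{question}

\end{document}
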